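\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{introth}{Theorem}
\newtheorem{introex}[introth]{Example}
\newtheorem{introcor}[introth]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fA}{\mathfrak A}
\newcommand{\sd}{{:}}
\newcommand{\gen}[1]{\langle #1\rangle}
\def\C{\mathbb C}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\Z{\mathbb Z}\def\P{\mathbb P}\def\F{\mathbb F}
\numberwithin{equation}{section}

\begin{document}
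\title[Enriques surfaces over non-closed fields]{Finite groups of automorphisms of Enriques surfaces over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group acts on an Enriques surface over $\Q$ if and only if it acts on a real one, and this happens exactly for the subgroups of four groups, of orders $120$, $144$, $192$ and $320$. Over an arbitrary field $k$ of characteristic zero we determine the finite groups which act semi-symplectically, and the finite groups other than $2$-groups which act at all. The answer depends only on whether the conic $x^2+y^2+3z^2=0$ has a $k$-point and whether $\sqrt{-3}\in k$. The largest order of a finite group of automorphisms is $720$ if $\sqrt{-3}\in k$, and $320$ otherwise.
\end{abstract}
\maketitle

An {\it Enriques surface} over a field $k$ of characteristic zero is a smooth projective surface $S$ which becomes, over $\bar k$, the quotient of a $K3$ surface by a free involution. We say that a finite group $G$ {\it acts over $k$} if it embeds into $\Aut_k(S)$ for some such $S$. Thus each element of $G$ is defined over $k$; the surface need not have a rational point. The action is {\it semi-symplectic} if it is trivial on the line $H^0(S,2K_S)$.

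Over $\C$ these groups are known. Mukai \cite{Mu} classified the finite symplectic groups of $K3$ surfaces, and Mukai and Ohashi \cite{MO} treated the semi-symplectic actions of Mathieu type on Enriques surfaces. The general case was settled, with the aid of a computer, by Brandhorst and Hofmann \cite[\S1]{BHo}. A finite group acts semi-symplectically over $\C$ if and only if it embeds into one of
\begin{equation}\tag{$\ast$}
\fS_5,\quad H_{192},\quad N_{72},\quad G_{160},\quad \fA_6,\quad \fA_{4,4}.
\end{equation}
It acts over $\C$ if and only if it embeds into one of
\begin{equation}\tag{$\ast\ast$}
\fS_5,\quad H_{192},\quad N_{144},\quad G_{320},\quad M_{10},\quad G_{576}
\end{equation}
or into one of three $2$-groups, of orders $64$, $128$ and $128$. The groups are defined at the end of this introduction.

For rational surfaces, the corresponding problem over non-closed fields has been studied at length. Serre \cite{Se} bounded the orders of finite subgroups of the plane Cremona group, and Abouelsaad \cite{Ab} found the largest order over $\Q$. Yasinsky \cite{Ya} treated real del Pezzo surfaces, and Smith \cite{Sm} quartic del Pezzo surfaces over every field of characteristic zero. For Enriques surfaces, the closest result is that of Martin \cite{Ma}, who realized over $\Q$ the seven types with finite automorphism group. We know of no classification over $\Q$ or $\R$. Our first theorem supplies one.

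\begin{introth}\label{main}
The following are equivalent for a finite group $G$.
\begin{enumerate}
\item $G$ acts over $\Q$.
\item $G$ acts over some formally real field, for instance over $\R$.
\item $G$ embeds into $\fS_5$, $H_{192}$, $N_{144}$ or $G_{320}$.
\end{enumerate}
\end{introth}

Two of the four groups act on surfaces with simple equations.

\begin{introex}[{\cite[Example 3]{MO}}]\label{exS5}
The Cremona transformation $(x_i)\mapsto(1/x_i)$ induces a free involution on the minimal resolution of
\[ \sum_{i<j}x_ix_j=\sum_{i<j}\frac1{x_ix_j}=0\quad\text{in }\P^4. \]
The quotient is an Enriques surface over $\Q$, on which $\fS_5$ acts by permuting the coordinates.
\end{introex}

\begin{introex}[{\cite[(0.4)]{Mu}, \cite[Remark 3.2]{MO}}]\label{exH}
The smooth $K3$ surface
\[ x_1^2+x_3^2+x_5^2=x_2^2+x_4^2+x_6^2,\qquad x_1^2+x_4^2=x_2^2+x_5^2=x_3^2+x_6^2 \]
in $\P^5$ has the free involution $(x_i)\mapsto((-1)^ix_i)$. The group $H_{192}$ acts on the quotient, over $\Q$, by signed permutations.
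\end{introex}

The other two actions are obtained by descent from $\C$. The method also works over an arbitrary field, where only two arithmetic conditions intervene.

\begin{introth}\label{main2}
Let $k$ be a field of characteristic zero, and consider those rows of the following table whose condition holds in $k$.
\begin{center}
\renewcommand{\arraystretch}{1.2}\small
\begin{tabular}{c||c|c}
condition on $k$ & {\rm I} & {\rm II}\\\hline
none & $\fS_5$, $H_{192}$, $N_{72}$, $G_{160}$ & $\fS_5$, $H_{192}$, $N_{144}$, $G_{320}$\\
$x^2+y^2+3z^2=0$ has a $k$-point & $\fA_4\sd C_4$ & $\fA_4\sd C_4$\\
$\sqrt{-3}\in k$ & $\fA_6$, $\fA_{4,4}$ & $M_{10}$, $G_{576}$
\end{tabular}
\end{center}
\begin{enumerate}
\item A finite group acts semi-symplectically over $k$ if and only if it embeds into a group in column {\rm I} of one of these rows.
\item A finite group which is not a $2$-group acts over $k$ if and only if it embeds into a group in column {\rm II} of one of these rows.
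\end{enumerate}
\end{introth}

\begin{introcor}\label{bound}
The largest order of a finite group acting over $k$ is $720$ if $\sqrt{-3}\in k$, and $320$ otherwise. The least common multiple of the orders of the finite groups acting over $\Q$ is $2^6\cdot3^2\cdot5$.
\end{introcor}

One case is not settled here: non-semi-symplectic actions of $2$-groups over fields which are not formally real. Such groups have order at most $128$, so they do not affect the corollary.

Sections \ref{sec:H} and \ref{sec:descent} provide the actions. The descent argument determines two fields of definition only up to degree two, and one obstruction only as an unknown Brauer class. Section \ref{sec:ss} derives necessary conditions on $k$ from the Lefschetz formulas, and these are strong enough to identify both the fields and the class. Section \ref{sec:real} treats non-semi-symplectic automorphisms of real surfaces. After the group theory of Section \ref{sec:groups}, the theorems are proved in Section \ref{sec:proofs}.

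\medskip
\noindent{\bf Notation and conventions.}

The $K3$ cover of $S$ is $X$, with covering involution $\varepsilon$ and $2$-form $\omega$. Geometric statements over $\C$ are used freely over $\bar k$. The quaternion algebra $(-1,-3)$ splits over $k$ exactly when $x^2+y^2+3z^2=0$ has a $k$-point.

We write $A\sd B$ for a split extension with kernel $A$. The groups $C_n$, $D_n$, $Q_n$, $SD_{16}$ and $\Mod_{16}$ are the cyclic, dihedral, generalized quaternion, semidihedral and modular groups of the indicated order, and $*$ is a central product. Further:
\begin{itemize}
\item $H_{192}=C_2^4\sd D_{12}$ is described in Section \ref{sec:H}.
\item $N_{144}=\F_3^2\sd SD_{16}$, where $SD_{16}$ is a $2$-Sylow subgroup of $\GL_2(\F_3)$. It contains $N_{72}=\F_3^2\sd D_8$.
\item $G_{320}=\F_{16}\sd\Hol(C_5)$, where $\Hol(C_5)=C_5\sd C_4$ is generated by the fifth roots of unity and the Frobenius map. It contains $G_{160}=\F_{16}\sd D_{10}$.
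\item $M_{10}$ is the non-split extension $\fA_6.C_2$ in $\Aut(\fA_6)$.
\item $G_{576}\subset\fS_4\wr C_2$ is the preimage of the subgroup $C_4$ of $(\fS_4\wr C_2)/(\fA_4\times\fA_4)\simeq D_8$. It contains
\[ \fA_{4,4}=\{(a,b)\in\fS_4\times\fS_4\mid\sgn a=\sgn b\}. \]
The elements of $\fA_{4,4}$ with $b\in\gen{(1234)}$ form the group $\fA_4\sd C_4$.
\item $W_{2,2}=\F_2[C_2^2]\sd C_2^2$ and $W_4=\F_2[C_4]\sd C_4$ are the regular wreath products, both of order $64$.
\end{itemize}
In \cite{BHo} the last four groups of $(\ast\ast)$ are written $N_{72}.\mu_2$, $2^4D_{10}.\mu_2$, $A_6.\mu_2$ and $A_{4,4}.\mu_2$.

\section{The action of $H_{192}$}\label{sec:H}

The net of quadrics in Example \ref{exH} is preserved by the sign changes and by the group $D_{12}$ of the hexagon with vertices $1,\dots,6$. So $C_2^5\sd D_{12}$ acts on $X$ over $\Q$ and commutes with $\varepsilon$. It multiplies $\omega$ by $\pm1$, and a single sign change gives $-1$. The symplectic subgroup is $H_{192}$. It does not contain $\varepsilon$, so it acts faithfully on $X/\varepsilon$.

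The group $H_{192}$ is an extension of $D_{12}$ by the space $V$ of even weight vectors in $\F_2^6$ modulo $(1,\dots,1)$. An element $c\in D_{12}$ of order $3$ fixes no nonzero vector of $V$. Hence the normalizer of a $3$-Sylow subgroup is a complement to $V$, and $H_{192}=V\sd D_{12}$.

\begin{lem}\label{subH}
The following groups embed into $H_{192}$:
\begin{enumerate}
\item $W_{2,2}$, as a $2$-Sylow subgroup;
\item $\fS_4\times C_2$;
\item every extension of $\fS_3$ by $C_2^4$ in which $C_3$ fixes no nonzero vector;
\item the $2$-Sylow subgroups of all groups in $(\ast)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The sum of the translates of $e_1+e_2$ under $\gen{(14)(25)(36),(26)(35)}$ is $e_2+e_3+e_5+e_6\ne0$. So $V$ is the regular module of this Klein group.

(2) The central involution $a\in D_{12}$ has a $2$-dimensional fixed space $V^a$, and $V^a\sd D_{12}\simeq\fS_4\times C_2$.

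(3) The extension splits as above. The module is the sum of two copies of the simple projective $\F_2[\fS_3]$-module. So the extension is $V\sd\fS_3$.

(4) Apart from $W_{2,2}$, these are $D_8$ and $C_2^4\sd C_2$ with $C_2^4$ a free module. Both lie in $W_{2,2}$.
\end{proof}

\section{Descent of the rigid actions}\label{sec:descent}

Throughout this section $\Gamma$ is one of $N_{144}$, $G_{320}$, $M_{10}$, $G_{576}$. We use two facts from \cite[Proposition 4.5, Corollary 4.7]{MO}:
\begin{equation}\label{orders}
\parbox{0.85\textwidth}{a finite automorphism whose order is not divisible by $4$ is semi-symplectic, and a finite semi-symplectic automorphism has order at most $6$.}
\end{equation}

\begin{lem}\label{rigid}
There is a complex Enriques surface $S$ with $\Gamma\subset\Aut(S)$ such that
\begin{enumerate}
\item $(S^\tau,\Gamma^\tau)\simeq(S,\Gamma)$ for every $\tau\in\Aut(\C)$;
\item $\Gamma$ is its own normalizer in $\Aut(S)$.
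\end{enumerate}
\end{lem}
\begin{proof}
For $G_{320}$ take the surface of type IV in Kond\=o's classification \cite{Ko}. It is unique, it is characterized by the dual graph of its smooth rational curves, and its full automorphism group is $G_{320}$. This gives both assertions.

In the other cases an action exists by $(\ast\ast)$. Let $\Gamma_0$ be the subgroup $N_{72}$, $\fA_6$ or $\fA_{4,4}$ of index two. It is generated by involutions, whereas $\Gamma$ has an element of order $8$. By \eqref{orders}, $\Gamma_0$ is exactly the semi-symplectic part of $\Gamma$. So the group $\tilde\Gamma$ of all lifts to $X$ has symplectic part $\Gamma_0$, with quotient $C_4$.

The group $\Gamma_0$ is one of Mukai's maximal groups, and $H^2(X,\Z)^{\Gamma_0}$ has rank $3$. Brandhorst and Hashimoto \cite[\S\S4, 5]{BHa} show that $(X,\tilde\Gamma)$ is determined by this lattice together with the conjugacy class of the rotation by which a generator of $\tilde\Gamma/\Gamma_0$ acts on it. By \cite[Table 1]{BHa}, for each of our three groups exactly one of the possible lattices has a rotation of order $4$. Its rotation group is dihedral of order $8$, so this rotation is unique up to conjugacy. Hence $(X,\tilde\Gamma)$ is unique up to isomorphism. As $\varepsilon$ is the only nontrivial element of $\tilde\Gamma$ centralizing $\Gamma_0$, so is $(S,\Gamma)$. This proves (1).

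The transcendental lattice lies in $H^2(X,\Z)^{\Gamma_0}$, so $\Num(S)^\Gamma$ has rank one. The normalizer of $\Gamma$ fixes its ample generator and is therefore finite. No group of the complex classification contains $\Gamma$ properly. This is clear from the orders, except for $N_{144}$ inside $M_{10}$ or $G_{576}$; but the $3$-Sylow normalizers of these two have orders $72$ and $36$. This proves (2).
\end{proof}

By (1) the pair $(S,\Gamma)$ is defined over $\bar\Q$, and we regard it as such. We use Weil's criterion \cite{We}: a continuous family of isomorphisms $f_\tau\colon S^\tau\to S$ with $f_{\tau\upsilon}=f_\tau\circ f_\upsilon^{\,\tau}$ defines a model of $S$. An automorphism compatible with all $f_\tau$ descends to this model.

\begin{prop}\label{descent}
The groups $N_{144}$ and $G_{320}$ act over $\Q$. Each of $M_{10}$ and $G_{576}$ acts over a number field of degree at most two.
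\end{prop}
\begin{proof}
Consider pairs $(S,\rho)$, where $\rho$ is an isomorphism of the abstract group onto $\Gamma\subset\Aut(S)$. They fall into at most $|\Out(\Gamma)|$ isomorphism classes, which $\Gal(\bar\Q/\Q)$ permutes by Lemma \ref{rigid}(1). The stabilizer of a class has a fixed field $F$ of degree at most $|\Out(\Gamma)|$. By Lemma \ref{rigid}(2), the automorphism group of $(S,\rho)$ is the center of $\Gamma$, which is trivial. So the equivariant isomorphisms $f_\tau$, $\tau\in\Gal(\bar\Q/F)$, are unique and satisfy Weil's condition.

It remains to compute $\Out(\Gamma)$. The groups $N_{144}$ and $G_{320}$ have the form $V\sd Q$ with $V$ characteristic and $H^1(Q,V)=0$. Thus $\Out(\Gamma)=N_{\GL(V)}(Q)/Q$. This is trivial: $SD_{16}$ is self-normalizing in $\GL_2(\F_3)$, and $\Hol(C_5)$ is self-normalizing in $C_{15}\sd C_4$, the normalizer of $C_5$ in $\GL_4(\F_2)$. Finally, $\Aut(M_{10})=\Aut(\fA_6)$ and $\Aut(G_{576})=\fS_4\wr C_2$ contain $\Gamma$ with index two.
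\end{proof}

\begin{rmk}
The case of $G_{320}$ can also be deduced from Martin's model of type IV, which has Picard rank $10$ over $\Q$ \cite[Corollary 11.5]{Ma}.
\end{rmk}

\begin{prop}\label{alpha}
There is a class $\alpha\in\Br(\Q)$ with $2\alpha=0$ such that $\fA_4\sd C_4$ acts semi-symplectically over every field which splits $\alpha$.
\end{prop}
\begin{proof}
Take $\Gamma=G_{576}$ and $K=\fA_4\sd C_4\subset\fA_{4,4}$. The centralizer of $K$ in $\Aut(\Gamma)=\fS_4\wr C_2$ is $1\times\gen{(1234)}$. It is not contained in $\Gamma$, and it meets $\Gamma$ in a group $Z$ of order two. Hence every automorphism of $\Gamma$ agrees on $K$ with an inner one.

By Lemma \ref{rigid}, for each $\tau\in\Gal(\bar\Q/\Q)$ there is then a $K$-equivariant isomorphism $f_\tau\colon(S^\tau,\Gamma^\tau)\to(S,\Gamma)$, unique up to $Z$. Choose the $f_\tau$ to depend continuously on $\tau$. The elements $f_\tau\circ f_\upsilon^{\,\tau}\circ f_{\tau\upsilon}^{-1}\in Z$ form a cocycle. Let $\alpha$ be its class in $H^2(\Q,\Z/2)=\Br(\Q)[2]$.

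If $\alpha$ splits over $k$, the pull-back of this cocycle to $\Gal(\bar k/k)$ is a coboundary. Correcting the $f_\tau$ by elements of $Z$ gives a descent datum for $S_{\bar k}$ compatible with $K$. The action is semi-symplectic because that of $\fA_{4,4}$ is.
\end{proof}

\section{Semi-symplectic automorphisms and the ground field}\label{sec:ss}

The stabilizer of a point $P$ in a finite group of automorphisms acts faithfully on the tangent space $T_P$. An element $g$ fixing $P$ multiplies the bicanonical forms by $\det(dg_P)^2$. If $g$ is semi-symplectic, $P$ is called {\it symplectic} or {\it anti-symplectic} according as $\det(dg_P)$ is $1$ or $-1$. We need the following numbers of fixed points over $\bar k$ \cite[\S4.1, Proposition 4.8]{MO}.
\begin{equation}\label{fix}
\begin{tabular}{c|ccc}
order of $g$ & $3$ & $4$ & $6$\\\hline
symplectic fixed points & $3$ & $2$ & $1$\\
anti-symplectic fixed points & $0$ & $0$ or $2$ & $0$ or $2$
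\end{tabular}
\end{equation}
Tangent representations at such points are used in \cite{Mu, MO} to exclude groups over $\C$. Here we also keep track of their fields of definition.

\begin{prop}\label{six}
If $C_2\times C_6$ acts over $k$, then $\sqrt{-3}\in k$. If $Q_{12}$ acts over $k$, then $(-1,-3)$ splits over $k$.
\end{prop}
\begin{proof}
Both groups have a normal subgroup $\gen g$ of order $6$, and $g$ is semi-symplectic by \eqref{orders}. Its unique symplectic fixed point is $k$-rational and is fixed by the whole group. So the group embeds into $\GL_2(k)$, and the eigenvalues of $g$ are the two primitive sixth roots of unity.

One of the three involutions of $C_2\times C_6$ is not scalar. Its eigenlines are defined over $k$ and preserved by $g$. Hence $\sqrt{-3}\in k$.

In $Q_{12}$ take $J$ with $J^2=g^3$ and $JgJ^{-1}=g^{-1}$, and put $I=g-g^{-1}\in M_2(k)$. Then $I^2=-3$, $J^2=-1$ and $IJ=-JI$. So $(-1,-3)\simeq M_2(k)$.
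\end{proof}

\begin{prop}\label{A6}
If $\fA_6$ acts over $k$, then $\sqrt{-3}\in k$.
\end{prop}
\begin{proof}
Put $N=\Num(S_{\bar k})$, a unimodular lattice of rank $10$. By \eqref{fix} and the topological Lefschetz formula, every element of order $3$ has trace $1$ on $N$. The irreducible rational representations of $\fA_6$ of degree at most $10$ which can accompany an invariant ample class have degrees $1,5,5,9$. Those of degree $5$ have traces $2$ and $-1$ on the elements of order $3$. It follows that $N\otimes\Q$ is the sum of the representations of degrees $1$ and $9$.

The central idempotent of the latter has denominator $360/9=40$. So $N\otimes\Z_3$ splits orthogonally in the same way. Hence the ample generator $L$ of the invariant part satisfies
\[ 3\nmid(L^2). \]
The class $L$ is Galois invariant. Therefore $2L$ determines a line bundle $\mathcal L$ on $S_{\bar k}$ whose isomorphism class is invariant under both $\fA_6$ and $\Gal(\bar k/k)$.

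Let $a,b$ generate a subgroup $C_3^2$, and choose lifts $\tilde a,\tilde b$ to $\mathcal L$ of order $3$. Their commutator is a cube root of unity $e$, independent of the choice of lifts. As $a$ and $b$ are defined over $k$, the scalar $e$ is Galois invariant, that is, $e\in k$. It suffices to show $e\neq1$.

Suppose $e=1$. Since $C_3^2$ does not embed into $\mathrm{SL}_2(\bar k)$, it has no fixed point. Thus $b$ permutes the three fixed points of $a$ cyclically, and $\tilde a$ acts on the three fibers of $\mathcal L$ by one and the same cube root of unity. At each of these points $\det(1-da)=3$. By the holomorphic Lefschetz formula, the alternating trace of $\tilde a$ on $H^*(\mathcal L)$ is a cube root of unity. Hence $\chi(\mathcal L)\equiv1\pmod 3$. But $\chi(\mathcal L)=1+2(L^2)$, a contradiction.
\end{proof}

\section{Non-semi-symplectic automorphisms of real surfaces}\label{sec:real}

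In this section $S$ is a complex Enriques surface with an anti-holomorphic involution $\sigma$, and $G$ is a finite $2$-group of automorphisms commuting with $\sigma$. Each $g\in G$ multiplies the bicanonical forms by $1$ or $-1$; we call $g$ {\it even} or {\it odd} accordingly. By \eqref{orders}, involutions are even, elements of order $8$ are odd, and there is no element of order $16$. At a fixed point of an odd element the determinant is $\pm i$.

Over $\C$, non-semi-symplectic automorphisms were classified by Ohashi \cite{Oh}. We argue directly, since the real structure imposes further restrictions. Recall that the local terms of the holomorphic Lefschetz formula add up to $1$. An isolated fixed point contributes $1/\det(1-dg)$, and a fixed smooth rational curve with normal eigenvalue $\lambda$ contributes $(1+\lambda)/(1-\lambda)^2$.

\subsection{Odd elements}

\begin{lem}\label{eight}
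$G$ does not contain $C_2\times C_8$.
\end{lem}
\begin{proof}
Let $g$ have order $8$. A fixed point of $g$ is an anti-symplectic fixed point of $g^2$, so there are at most two by \eqref{fix}. There $g^2$ acts as the scalar $\pm i$. So $g$ has eigenvalues $(\zeta,\zeta)$ or $(\zeta,-\zeta)$, with $\zeta$ a primitive eighth root of unity.

The local term has real part less than $1/2$ in the first case, and equals $(1+\zeta^2)/2$ in the second. Hence there are exactly two fixed points, both of the second kind, with opposite values of $\zeta^2$.

An involution $a\ne g^4$ commuting with $g$ must fix each of them, and acts there as $\pm\diag(1,-1)$. Then $ga$ has order $8$ and acts as a scalar. This contradicts the above, applied to $ga$.
\end{proof}

\begin{lem}\label{four}
An odd element $g$ of order $4$ has exactly four fixed points, two with eigenvalues $(-1,i)$ and two with eigenvalues $(-1,-i)$.
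\end{lem}
\begin{proof}
The eigenvalues at a fixed point are $(\pm1,\pm i)$, and $\sigma$ conjugates them. So isolated fixed points and fixed curves come in pairs exchanged by $\sigma$. Let $\tilde g$ be the lift of $g$ with $\tilde g^*\omega=i\omega$. It has order $4$.

The two curves of a pair are disjoint, so by the Hodge index theorem their genus is at most one. Suppose it is one. Then $\tilde g$ and $\tilde g\varepsilon$ fix pointwise disjoint elliptic curves $E$ and $E'$ on $X$. These are fibers of an elliptic fibration $X\to\P^1$ preserved by both lifts. On $\P^1$, the derivative of $\tilde g$ at $[E]$ is $i$, and that of $\tilde g\varepsilon$ at $[E']$ is $-i$. The two lifts have the same square, hence the same two fixed points on $\P^1$, and so they induce the same map of $\P^1$. Thus $\varepsilon$ preserves every fiber. Since it negates $\omega$, it has fixed points on the smooth fibers, which is absurd.

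Let there be $n$ pairs of isolated points and $r$ pairs of rational curves. The holomorphic Lefschetz formula reads $n/2-r=1$. The fixed locus therefore has Euler number $2n+4r=4+8r$. We must exclude $r>0$. In that case the topological Lefschetz formula shows that $g$ acts trivially on $H^2(S,\Q)$.

Let $H^\pm\subset H^2(X,\Z)$ be the eigenlattices of $\varepsilon$. Recall that $H^-\simeq U\oplus U(2)\oplus E_8(2)$ \cite[Chapter VIII]{BHPV}. The involution $\tilde g^2\varepsilon$ is symplectic, so its anti-invariant lattice $M$ is isomorphic to $E_8(2)$ \cite{Mo}. Since $\tilde g$ is trivial on $H^+$, we have $M\subset H^-$. Moreover $\tilde g^2$ is $1$ on $M$ and $-1$ on its orthogonal complement in $H^-$.

A lift of $\sigma$ conjugates $\tilde g$ to $\tilde g\varepsilon$. Hence $\tilde g$ has trace zero on $H^-$, and so on $M$. Its eigenlattices $M_\pm\subset M$ thus have rank $4$.

The form on $H^-/2H^-$ has rank two, and the image of $M$ is totally isotropic. So
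\[ M'=\{x\in M\mid(x,H^-)\subset2\Z\} \]
has index at most two in $M$. As $\tilde g$ is trivial on $H^+$, it is trivial on the discriminant group of $H^-$. For $x\in M'$ this gives $(\tilde gx-x)/2\in M$, whence $x\in M_+\oplus M_-$. So $M_+\oplus M_-$ has index at most two in $M$. Since $E_8$ is unimodular, $M_+(1/2)$ is then an even definite lattice of rank $4$ and determinant at most $2$. No such lattice exists.
\end{proof}

\begin{lem}\label{invert}
Suppose that $|G|=16$ and that an odd element $g$ of order $4$ generates a normal subgroup. Then some involution of $G$ inverts $g$.
\end{lem}
\begin{proof}
Let $P$ be a fixed point of $g$, with $dg_P=\diag(-1,\pm i)$. Its stabilizer $G_P$ cannot invert $g$, so it is diagonal. If $G_P$ were not cyclic, it would contain $\diag(-1,1)$, and hence the odd element $\diag(1,\pm i)$. This contradicts Lemma \ref{four}. So $G_P$ is cyclic. An odd element is not a square, so $G_P=\gen g$.

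Thus $G$ is transitive on the four fixed points, and $h\sigma(P)=P$ for some $h\in G$. The eigenvalues of $g$ at $P$ and at $\sigma(P)$ differ, so $h$ inverts $g$. The map $h\sigma$ commutes with $g^2$ and therefore preserves its two eigenlines in $T_P$. An antilinear map of finite order on a line is an involution. Hence $h^2=(h\sigma)^2=1$.
\end{proof}

\subsection{Subgroups of order $16$}

\begin{prop}\label{sixteen}
$G$ does not contain $C_2^5$, and every subgroup of order $16$ is one of
\begin{equation}\label{list}
C_2^4,\quad C_2\times D_8,\quad Q_8*C_4,\quad C_2^2\sd C_4,\quad \Mod_{16},\quad SD_{16}.
\end{equation}
\end{prop}
\begin{proof}
By $(\ast)$ and Lemma \ref{subH}, a subgroup consisting of even elements embeds into $W_{2,2}=V\sd C_2^2$. A subgroup of order $16$ of $W_{2,2}$ whose involutions are all central must be $V$. Indeed, if its image in $C_2^2$ has order $2$ or $4$, it meets $V$ in $8$ or $4$ elements, while that image fixes only $4$ or $2$ elements of $V$. In particular $C_2^5$ does not occur.

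We may now assume $|G|=16$. There are fourteen groups of this order. We have already excluded $C_{16}$ and $C_2\times C_8$. The group $D_{16}$ is generated by involutions and has an element of order $8$, so it is excluded by \eqref{orders}. Five groups remain to be ruled out.

\smallskip\noindent{\bf Case $G=C_4^2$, $C_2^2\times C_4$ or $C_2\times Q_8$.}
All involutions are central, so by the first paragraph there is an odd element. It has order $4$ and generates a normal subgroup. This contradicts Lemma \ref{invert}.

\smallskip\noindent{\bf Case $G=\gen{x,y\mid x^4=y^4=1,\ yxy^{-1}=x^{-1}}$.}
Again all involutions are central, so $x$ is even by Lemma \ref{invert}. Let $P,P'$ be its two symplectic fixed points. Both $y$ and $\sigma$ preserve this pair, so $y^2$ fixes $P$. At $P$ we have $x=\diag(i,-i)$ and $y^2=\pm\diag(1,-1)$. So $xy^2$ is the scalar $\pm i$.

Now $y$ inverts $xy^2$, and $\sigma$ is antilinear and commutes with it. So neither of them fixes $P$, and therefore $y\sigma$ does. It preserves the eigenlines of $y^2$, so $y^2=(y\sigma)^2=1$, a contradiction.

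\smallskip\noindent{\bf Case $G=Q_{16}$.}
Let $g$ have order $8$, and let $P,P'$ be the symplectic fixed points of $g^2$. As $g$ is odd, it exchanges them. So $G_P\simeq Q_8$, and $h\sigma$ fixes $P$ for $h=1$ or $h=g$.

The representation of $G_P$ on $T_P$ extends to $\rho\colon Q_{16}\to\mathrm{SU}(2)$. The antilinear map $J=\rho(h)^{-1}d(h\sigma)_P$ commutes with $Q_8$. By Schur's lemma it is a multiple of the quaternionic structure of $\C^2$. So it commutes with $\rho(h)$, and $J^2$ is a negative scalar. But $(h\sigma)^2=h^2$ gives $J^2=1$, a contradiction.
\end{proof}

\section{Lemmas on finite groups}\label{sec:groups}

\subsection{Subgroups of $M_{10}$ and $G_{576}$}

\begin{lem}\label{subM}
A proper subgroup of $\fA_6$ embeds into $\fS_5$ or $N_{72}$. A subgroup of $M_{10}$ not containing $\fA_6$ embeds into $\fS_5$ or $N_{144}$.
\end{lem}
\begin{proof}
The maximal subgroups of $\fA_6$ are $\fA_5$, $\fS_4$ and $C_3^2\sd C_4$. Those of $M_{10}$ are $\fA_6$, $\Hol(C_5)$, $SD_{16}$ and $C_3^2\sd Q_8$ \cite{ATLAS}.
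\end{proof}

\begin{lem}\label{subG}
Let $K\subset G_{576}$ be a subgroup not containing $C_2\times C_6$. Then one of the following holds.
\begin{enumerate}
\item $K$ embeds into $N_{72}$ or $H_{192}$.
\item $K$ contains $Q_{12}$ and embeds into $\fA_4\sd C_4$.
\item $K$ is a $2$-group not contained in $\fA_{4,4}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $V=V_1\times V_2$ be the product of the Klein subgroups of the two factors $\fA_4$. Then $G_{576}/V\simeq C_3^2\sd C_4$, with $C_4$ irreducible on $C_3^2$. For $2$-groups the assertion follows from Lemma \ref{subH}(4).

If $9$ divides $|K|$, then $K\cap V$ is a product of some of the $V_i$. Each $V_i$ is centralized by an element of order $3$ of $K$, so $K\cap V=1$. Hence $K$ embeds into $C_3^2\sd C_4\subset N_{72}$.

Otherwise the image of $K$ modulo $V$ is $C_3$ or $\fS_3$, and $K\subset\fA_{4,4}$. Let $c\in K$ have order $3$. If both components of $c$ are nontrivial, then $K$ embeds into $H_{192}$ by Lemma \ref{subH}(3).

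So let $c\in\fA_4\times1$, say. Then $K\cap V=(K\cap V_1)\times(K\cap V_2)$, and $|K\cap V_2|\le2$. The second projection of $K$ is a $2$-group $D\subset\fS_4$ with $D\cap\fA_4=K\cap V_2$. Thus $D$ is either elementary abelian or cyclic of order $4$.

In the former case choose a retraction $\pi\colon D\to D\cap\fA_4$. Then $(a,b)\mapsto(a,\pi(b))$ embeds $K$ into $\fS_4\times C_2\subset H_{192}$. In the latter case $K$ embeds into $\fA_4\sd C_4$. By the Frattini argument, $\gen c$ is normalized by some $(a,b)\in K$ with $b$ of order $4$. Here $a$ is a transposition, and $\gen{c,(a,b)}\simeq Q_{12}$.
\end{proof}

\subsection{$2$-groups}

As in \cite[\S5]{MO}, we analyze a $2$-group through a maximal abelian normal subgroup, which is its own centralizer.

\begin{prop}\label{two}
Let $G$ be a finite $2$-group with a subgroup $G_0$ of index two which contains all involutions. Assume that $G$ does not contain $C_2^5$ and that every subgroup of order $16$ is in the list \eqref{list}. Then $G$ embeds into $W_4$ or $SD_{16}$.
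\end{prop}
\begin{proof}
Call the elements outside $G_0$ odd. Write $W_4=R\sd\gen c$, where $R=\F_2[t]/(t^4)$ and $c$ acts as multiplication by $1+t$. Put $c'=(1,c)$. Then $c'^4=t^3$, and
\[ \gen{t^2R,c}\simeq C_2^2\sd C_4,\qquad\gen{t^2,c'}\simeq\Mod_{16}. \]
The first three groups in \eqref{list} are generated by involutions, so $G$ is none of them. Every group of order $2$, $4$ or $8$ embeds into $W_4$ or $SD_{16}$. So we may assume $|G|\ge32$. Note that an abelian subgroup of order at least $16$ must be $C_2^4$, and that $\Mod_{16}$ is the only group in \eqref{list} with just three involutions.

\smallskip\noindent{\bf Step 1: $G$ has a normal subgroup $C_2^3$ or $C_2^4$.}
Let $V$ be a maximal abelian normal subgroup. Then $G/V\subset\Aut(V)$, so $|V|\ge8$. We need only consider $V=C_8$ and $V=C_2\times C_4$. In both cases $|G/V|\ge4$, and every subgroup of order at least $4$ in $\Aut(V)$ contains the inversion. Let $y\in G$ induce it. For $V=C_8$, the group $\gen{V,y}$ is $D_{16}$ or $Q_{16}$, which is excluded.

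Let $V=C_2\times C_4$, so that $\Aut(V)\simeq D_8$ has the inversion as its central involution. Let $\Omega\simeq C_2^2$ be the $2$-torsion of $V$. All elements of $yV$ have the same square. Since $\gen{V,y}\not\simeq\Mod_{16}$, this square is $1$. So $\gen{V,y}\simeq C_2\times D_8$ is a normal subgroup contained in $G_0$. We claim that every odd $g$ normalizes $\gen{\Omega,y}\simeq C_2^3$. As the odd elements generate $G$, this will finish the step.

If $g^2\notin V$, then $g^2\in yV$. So $g$ normalizes $\gen{\Omega,g^2}$, which is one of the two subgroups $C_2^3$ of $\gen{V,y}$, and hence also the other. If $g^2\in V$, then $\gen{V,g}$ and $\gen{V,gy}$ have order $16$ and only three involutions. Both are $\Mod_{16}$, so $g^2$ and $(gy)^2=g^2(g^{-1}yg)y$ are elements of order $4$ in $V$. Hence $g^{-1}yg\in y\Omega$.

\smallskip\noindent{\bf Step 2: $G$ has a normal subgroup $V\simeq C_2^4$.}
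We identify $G/V$ with a group of upper unitriangular matrices in $\GL(V)$. Let $e\notin V$ and $e^2\in V$. Suppose $e-1$ has rank one, with kernel $U$. Then $\gen{U,ev}$ is abelian of order $16$ for every $v\in V$. So $(ev)^2=1$ for all $v$, and $e$ centralizes $V$, which is false. Hence $e-1$ has rank two. Its kernel equals its image, so $eV$ contains an involution, and $e\in G_0$.

Consequently an odd $g$ has order $4$ modulo $V$, and $(g-1)^2$ has rank two. This means that all three entries of $g$ just above the diagonal are $1$. In an element of $G_0/V$ these entries therefore vanish. Such an element, if nontrivial, is an involution, so its entries $(1,3)$ and $(2,4)$ are both $1$. The product of two distinct ones would be a transvection. Thus $G/V\simeq C_4$ and $V$ is its regular module. The extension splits, and $G\simeq W_4$.

\smallskip\noindent{\bf Step 3: $G$ has a normal subgroup $V\simeq C_2^3$, but no normal $C_2^4$.}
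Now $V$ is its own centralizer, and $G/V$ is a subgroup of order at least $4$ of the unitriangular group $D_8\subset\GL(V)$. One of the Klein subgroups of $D_8$ fixes a plane $U$ pointwise. The other acts trivially on $V/\gen z$ for some $z\neq1$.

Suppose $G/V$ contains the first, and let $K$ be its preimage. The center of $K$ is $U$, and $K/U\simeq\F_2^3$. The commutator map $\bigwedge^2(K/U)\to U$ has a nonzero kernel, and every element of $\bigwedge^2\F_2^3$ is decomposable. So $K$ has an abelian subgroup of order $16$. It is unique, since two of them would meet in a central subgroup of order $8$. Thus it is a normal $C_2^4$ in $G$, contrary to assumption.

Suppose $G/V$ is the second Klein group. Write $G_0=\gen{V,e}$, and let $g$ be odd. The fixed planes $V^e$, $V^g$, $V^{eg}$ are the three planes containing $z$. The cosets $gV$ and $egV$ contain no involution, so
\[ g^2\in V^g\setminus\gen z,\qquad(eg)^2\in V^{eg}\setminus\gen z. \]
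If also $e^2\in V^e\setminus\gen z$, then $(eg)^2\equiv e^2g^2$ modulo $z$, so $[e,g]\in\gen z$. Then $e$ commutes with $g^2$, although $g^2\notin V^e$. Hence $e^2\in\gen z$, and we may choose $e$ to be an involution. Now $V'=\gen{V^e,e}$ is the only subgroup $C_2^3$ of $G_0\simeq C_2\times D_8$ other than $V$. So it is normal in $G$, and $G/V'$ is cyclic because $g^2\notin V'$.

Replacing $V$ by $V'$ if necessary, we have $G/V=\gen{gV}\simeq C_4$. Then $V\simeq tR$ as a module, and $G$ is determined by the invariant vector $g^4\in\{0,t^3\}$. The two possibilities are the subgroups $\gen{tR,c}$ and $\gen{tR,c'}$ of $W_4$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Proof of Theorem \ref{main2}}

We first show that the groups in the table act. For the first row this is given by Examples \ref{exS5} and \ref{exH} and Proposition \ref{descent}.

By Proposition \ref{descent}, each of $M_{10}$ and $G_{576}$ acts over a field of degree at most two. These groups contain $\fA_6$ and $C_2\times C_6$ respectively. By Propositions \ref{A6} and \ref{six}, both fields are $\Q(\sqrt{-3})$. This settles the third row. The groups in column I of these two rows are generated by involutions, so their actions are semi-symplectic by \eqref{orders}.

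For the second row, let $\alpha$ be the class of Proposition \ref{alpha}. As $\Q$ is a number field, $\alpha$ is the class of a quaternion algebra. Let $F$ be the function field of the associated conic. Then $\fA_4\sd C_4$ acts over $F$. It contains $Q_{12}$, so $(-1,-3)$ splits over $F$ by Proposition \ref{six}. The kernel of $\Br(\Q)\to\Br(F)$ is $\{0,\alpha\}$ \cite[Theorem 5.4.1]{GS}, and $(-1,-3)$ is nonzero in $\Br(\Q)$. Hence $\alpha=(-1,-3)$, as required.

Conversely, let $G$ act over $k$. In case (1) it embeds into a group of $(\ast)$, and in case (2) into a group of $(\ast\ast)$. There is nothing to prove if this group is in the first row, or if $\sqrt{-3}\in k$. Otherwise $G$ contains neither $\fA_6$ nor $C_2\times C_6$, by Propositions \ref{A6} and \ref{six}.

If $G$ embeds into $\fA_6$ or $M_{10}$, we conclude by Lemma \ref{subM}. If it embeds into $\fA_{4,4}$ or $G_{576}$, we apply Lemma \ref{subG}, whose third alternative cannot occur in either case. The first alternative puts $G$ in the first row. In the second, $G$ embeds into $\fA_4\sd C_4$, and the condition of the second row holds by Proposition \ref{six}. \qed

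\subsection{Proof of Theorem \ref{main}}

The implication $(3)\Rightarrow(1)$ was shown above, and $(1)\Rightarrow(2)$ is trivial.

Assume (2). The action is defined over a finitely generated formally real field, and such a field embeds into $\R$. So $G$ acts over $\R$, where only the first row of the table applies. If the action is semi-symplectic, or if $G$ is not a $2$-group, then (3) follows from Theorem \ref{main2}.

Otherwise the even elements form a subgroup $G_0$ of index two containing all involutions. By Propositions \ref{sixteen} and \ref{two}, $G$ embeds into $SD_{16}$ or $W_4$. The former is a $2$-Sylow subgroup of $N_{144}$. The latter is a $2$-Sylow subgroup of $G_{320}$, by the normal basis theorem for $\F_{16}/\F_2$. \qed

\subsection{Proof of Corollary \ref{bound}}

By the complex classification, every group has order at most $720$ and every $2$-group has order at most $128$. The first assertion now follows from column II of Theorem \ref{main2}. The second follows from Theorem \ref{main}, since $\mathrm{lcm}(120,192,144,320)=2^6\cdot3^2\cdot5$. \qed

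\begin{rmk}
Over a number field, both conditions in the table can be checked locally. So a finite group acts semi-symplectically over a number field as soon as it does so over every completion. The same holds for arbitrary actions of groups which are not $2$-groups.
\end{rmk}

\end{document}
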